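\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,theorem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theorembodyfont{\rmfamily} \newtheorem{remark}{Remark}}
\newenvironment{proof}{\par\noindent{\bf Proof} }{\hfill$\Box$\par\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title{Litters and families for arbitrary $\Lambda$-coalescents with neutral mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lagerås \cite{Lageras} wrote a population with neutral mutations as an explicit sum over past litters, and proved that its samples satisfy Möhle's recursion, provided that $\int x^{-1}\Lambda(dx)<\infty$. We remove this condition. For every finite $\Lambda$, a version of the sum with a cut-off converges almost surely, in total variation and locally uniformly in time, and we determine the mean error up to constant factors. We also prove the convergence theorem that Lagerås left open, and show that truncations under his own rule for choosing parents converge in probability if and only if the moment condition holds.
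\end{abstract}

\section{Introduction}

Let $\Lambda$ be a finite measure on $[0,1]$. In the $\Lambda$-coalescent of Pitman \cite{Pitman} and Sagitov \cite{Sagitov}, any given $k$ out of $b$ lineages merge at rate
$$
\lambda_{b,k}=\int_{[0,1]}x^{k-2}(1-x)^{b-k}\Lambda(dx),\qquad 2\le k\le b.
$$
Suppose that each lineage also mutates at rate $\mu>0$, always to a new genotype. A sample then splits into families of equal genotype, and the law of this partition is determined by a recursion of Möhle \cite{Mohle}.

Lagerås \cite{Lageras} described the whole population behind this recursion when $\Lambda(\{1\})=0$ and
\begin{equation}\label{dust}
\int_{[0,1]}x^{-1}\Lambda(dx)<\infty .
\end{equation}
Litters of sizes $X_i$ are born at times $\tau_i$ according to a Poisson process with intensity $dt\otimes x^{-2}\Lambda(dx)$. Each litter receives a genotype $R_i$, and the population at time $t$ is
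\begin{equation}\label{old}
\rho_t=\sum_{i:\tau_i\le t}X_i(t)\delta_{R_i}+\Big(1-\sum_{i:\tau_i\le t}X_i(t)\Big)\lambda,
\end{equation}
where $X_i(t)=X_ie^{-\mu(t-\tau_i)}\prod_{j:\tau_i<\tau_j\le t}(1-X_j)$ and $\lambda$ is Lebesgue measure on $[0,1]$. His main theorem says that a sample from $\rho_0$ obeys Möhle's recursion. Condition \eqref{dust} excludes Kingman's coalescent. It also excludes the Beta$(2-\alpha,\alpha)$-coalescents with $1\le\alpha<2$, for which all weights in \eqref{old} vanish at any fixed time. In \cite[Remark 2]{Lageras} he leaves open whether such cases can be reached by a convergence theorem like that of Bertoin and Le Gall \cite{BLG} for populations without mutations.

It is known that a population with the right sampling distribution exists for every $\Lambda$. It is the $\Lambda$-Fleming--Viot process with mutation. Donnelly and Kurtz \cite{DK99} and Birkner et al.\ \cite{BBMST} obtain it as a limit of empirical measures in the weak topology, see also Gufler \cite{Gufler}, and Dawson and Li \cite{DawsonLi} obtain it from a stochastic equation. These constructions do not express the family sizes through the litters. The Poisson representations of block masses by Véchambre \cite{Vechambre}, which concern the model without mutations, again assume \eqref{dust}.

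Our main result is that the description by litters holds for every $\Lambda$. We give the litters genotypes by a finite recursion, keep only those of low \emph{rank}, and form the sum \eqref{old} over the kept litters, with one more term if $\Lambda(\{0\})>0$. As the cut-off is lifted, the sum converges to the population almost surely, in total variation and locally uniformly in time. We also characterize the measures $\Lambda$ for which one may simply keep the litters larger than $\varepsilon$ (Theorem \ref{main}). For both cut-offs and all $\Lambda$ we find the order of the mean error (Theorem \ref{error}). For the Beta-coalescents it is
$$
\varepsilon^{1-\alpha},\qquad \frac1{\log(1/\varepsilon)},\qquad \varepsilon^{\alpha-1},\qquad \varepsilon^{1/2}\log(1/\varepsilon),\qquad \varepsilon^{1/2},
$$
when $\alpha<1$, $\alpha=1$, $1<\alpha<\frac32$, $\alpha=\frac32$ and $\alpha>\frac32$, respectively.

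We then answer the question of Lagerås. If $\Lambda_n\to\Lambda$ weakly, the populations converge, and they can be made to converge in total variation exactly when the integrals in \eqref{dust} converge to that of $\Lambda$ (Theorem \ref{conv}). A change in the rule for choosing parents is needed for a pathwise result: with the original rule, the truncated populations converge in probability only under \eqref{dust} (Theorem \ref{negative}).

The paper is organized as follows. Section \ref{levels} constructs the genotypes, using the lookdown method of Donnelly and Kurtz. Section \ref{sample} recalls Möhle's recursion and estimates the size of a typical family. Section \ref{regen} introduces the cut-offs. The main results are in Section \ref{population}, and the convergence theorems are in Section \ref{convergence}.

\section{Levels and a population process}\label{levels}

Write $|\Lambda|:=\Lambda([0,1])$, $\kappa:=\Lambda(\{0\})$, $\nu(dx):=x^{-2}\Lambda(dx)$ on $(0,1]$, and $[n]:=\{1,\dots,n\}$. For a signed measure $\pi$ on $[0,1]$, let $\|\pi\|$ be the total mass of $|\pi|$. Let $\|\pi\|_I$ be the supremum of $|\pi(A)|$ over all intervals $A$, single points included. For probability measures $\pi,\pi'$ and a finite set $B$,
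\begin{equation}\label{scheffe}
\|\pi-\pi'\|\le 2\sum_{a\in B}|(\pi-\pi')(\{a\})|+2\pi(B^c)\le 2|B|\,\|\pi-\pi'\|_I+2\pi(B^c).
\end{equation}

The construction in this section is the lookdown construction \cite{DK96,DK99}, in the form where individuals are replaced and not pushed upwards. We include proofs because we need estimates that are uniform under truncation and that hold given the litters. Conditioning on the reproduction events is also used by Véber and Wakolbinger \cite{VW}.

We call the elements of $\N$ \emph{levels}. There are three independent kinds of events on the time axis $\R$.
\begin{enumerate}
\item \emph{Litters} $(\tau_i,X_i)$ form a Poisson process with intensity $dt\otimes\nu(dx)$. We denote this process, and its $\sigma$-field, by $\cE$, and enumerate the litters in an $\cE$-measurable way. Given $\cE$, litter $i$ has a set $J_i\subseteq\N$ that contains each level independently with probability $X_i$. The \emph{rank} of the litter is $L_i:=\min J_i$.
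\item For each pair $j<k$, \emph{pair events} with set $J=\{j,k\}$ occur at rate $\kappa$.
\item On each level, \emph{mutations} occur at rate $\mu$. They carry independent labels with law $\lambda$.
\end{enumerate}
An event \emph{affects} $[n]$ if it is a mutation in $[n]$ or if its set has at least two elements in $[n]$. Such events occur at rate at most $n\mu+\binom n2|\Lambda|$.

The \emph{line} from level $k$ at time $t$ runs backwards in time. It moves to $\min J$ whenever its level belongs to the set $J$ of an event, and it ends at the first mutation it meets. It moves at most $k-1$ times, so it does end. Let $\xi_k(t)$ be the label of that mutation, taken right-continuous in $t$. The genotype of litter $i$ is
$$
R_i:=\xi_{L_i}(\tau_i-).
$$
It is thus found in at most $L_i$ steps, whatever $\Lambda$ is.

Given $\cE$, lines on distinct levels evolve as follows. Each is caught by litter $i$ independently with probability $X_i$, and the caught lines merge. In addition each pair merges at rate $\kappa$, and each line ends at rate $\mu$. After averaging over $\cE$, this is the $\Lambda$-coalescent with mutations.

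For $K\ge0$, let $\cH_K$ be generated by $\cE$, the sets $J_i\cap[K]$, and the pair events and labeled mutations within $[K]$. For $l>K$, let $\cG_{K,l}$ be generated by $\cH_K$ and the following data for each event affecting $[l]$: its time, its kind, its trace on $[K]$, and the number of levels in $(K,l]$ that it involves. Given $\cG_{K,l}$, the sets of involved levels in $(K,l]$ are independent and uniform among sets of the given sizes.

\begin{lemma}\label{exch}
For a $\cG_{K,l}$-measurable time $t$, the vector $(\xi_k(t))_{K<k\le l}$ is exchangeable given $\cG_{K,l}$ and the path of its empirical measure up to time $t$. The same holds at $t-$, given the path before $t$. It also holds if these levels are restarted at a fixed earlier time with independent uniform labels, and, for $K=0$, if a $\cG_{0,l}$-measurable set of litters is deleted.
\end{lemma}
\begin{proof}
Consider the restarted system, condition on $\cG_{K,l}$, and use induction over the events. At a mutation, or at an event that meets $[K]$, a uniform set of coordinates receives a fresh or a prescribed label. This operation commutes in law with permutations. At any other event, a uniform set $J$ receives the label of $\min J$. By the induction hypothesis we may first exchange the coordinate $\min J$ with a uniformly chosen coordinate in $J$. Then $J$ receives the label of a uniformly chosen member, and this operation also commutes in law with permutations. For the stationary system, let the starting time tend to $-\infty$. On any bounded interval the restarted system eventually agrees with the stationary one.
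\end{proof}

For $0\le\varepsilon\le1$, let $Z^{l,\varepsilon}_t$ be the empirical measure of the first $l$ labels at time $t$ in the system where all litters with $X_i\le\varepsilon$ have been deleted. We let $l$ run through the powers of $2$, and we omit $\varepsilon$ when it is $0$.

\begin{proposition}\label{lookdown}
There are random probability measures $\rho^\varepsilon_t$ such that
$$
\eta_l:=\sup_{|t|\le T}\sup_{0\le\varepsilon\le1}\|Z^{l,\varepsilon}_t-\rho_t^\varepsilon\|_I\quad\text{satisfies}\quad E\eta_l\le Cl^{-1/3},
$$
where $C$ depends only on $T$, $\mu$ and an upper bound for $|\Lambda|$. In particular $\eta_l\to0$ almost surely. The process $\rho:=\rho^0$ is a stationary Markov process with the following properties.
\begin{enumerate}
\item[(a)] For $\cE$-measurable $t$, the labels $(\xi_k(t))_{k>K}$ are i.i.d.\ with law $\rho_t$, given $\cH_K$ and $(\rho_u)_{u\le t}$. The same holds at $t-$, given $\cH_K$ and $(\rho_u)_{u<t}$.
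\item[(b)] The paths are càdlàg for $\|\cdot\|_I$, and their only jumps are
\begin{equation}\label{jump}
\rho_{\tau_i}=(1-X_i)\rho_{\tau_i-}+X_i\delta_{R_i}.
\end{equation}
On $\{L_i>K\}$, the law of $R_i$ given $\cH_K$ and $(\rho_u)_{u<\tau_i}$ is $\rho_{\tau_i-}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $n:=2l$ and divide $[-T-n^2,-T]$ into $n$ blocks of length $n$. With probability at least $1-n^2e^{-\mu n}$, each level in $[n]$ has a mutation in each block. A line in $[n]$ moves fewer than $n$ times, so it cannot then cross all the blocks. On this event, restarting at time $-T-n^2$ changes no label in $[n]$ during $[-T,T]$, for any $\varepsilon$.

Let $N$ be the number of events affecting $[n]$ during $[-T-n^2,T]$. Then $E(N+1)^2\le Cl^8$. As $t$ and $\varepsilon$ vary, the restarted system runs through at most $(N+1)^2$ vectors, each exchangeable given $\cG_{0,n}$. The first half of such a vector is a sample without replacement from the whole. Hoeffding's inequality \cite{Hoeffding} bounds the probability that their frequencies of a half-line differ by more than $u$ by $2e^{-2lu^2}$, and at most $n$ half-lines matter. Hence
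$$
P\Big(\sup_{|t|\le T,\,\varepsilon}\|Z^{l,\varepsilon}_t-Z^{2l,\varepsilon}_t\|_I>2l^{-1/3}\Big)\le Cl^9e^{-2l^{1/3}}+4l^2e^{-2\mu l}.
$$
The supremum therefore has mean at most $Cl^{-1/3}$. Summing over the powers of $2$ proves the first assertion. Stationarity is clear.

By Lemma \ref{exch}, a fixed number of the labels in $(K,l]$ form a sample without replacement from their empirical measure, given $\cH_K$ and the past of that measure. Test this against bounded continuous functions of the labels and of finitely many past values, and let $l\to\infty$. This gives (a). The Markov property follows, since later events are independent of the past.

Outside the birth times of litters, $Z^l$ jumps by at most $1/l$. At $\tau_i$ the set $J_i$ is independent of the earlier events given $\cE$, so the law of large numbers gives \eqref{jump}. The last claim follows from (a), since $L_i$ is independent of the earlier events given $\cH_K$.
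\end{proof}

Note that $\rho^\varepsilon$ is the population associated with $\kappa\delta_0+\Lambda|_{(\varepsilon,1]}$. It is right-continuous in $\varepsilon$ for $\|\cdot\|_I$, because each $Z^{l,\varepsilon}$ is.

\section{Mutations in the sample}\label{sample}

Let $q(\mathbf a)$ be the probability that a sample of size $n=\sum_jja_j$ has $a_j$ families of size $j$ for each $j$. Let $\mathbf e_j$ be the $j$th unit vector and $\lambda_n:=\sum_{k=2}^n\binom nk\lambda_{n,k}$.

\begin{proposition}[Möhle \cite{Mohle}, see also \cite{DGP}]\label{mohle}
For the $\Lambda$-coalescent with mutations, $q(\mathbf e_1)=1$ and, for $n\ge2$,
\begin{equation}\label{recursion}
\begin{split}
(\mu n+\lambda_n)q(\mathbf a)={}&\mu n\,q(\mathbf a-\mathbf e_1)\\
&+\sum_{k=2}^n\binom nk\lambda_{n,k}\sum_{j=1}^{n-k+1}\frac{j(a_j+1)}{n-k+1}\,q(\mathbf a+\mathbf e_j-\mathbf e_{j+k-1}),
\end{split}
\end{equation}
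where $q$ vanishes at vectors with a negative entry.
\end{proposition}

By Proposition \ref{lookdown}(a), $(\xi_k(0))_{k\in[n]}$ is a sample from $\rho_0$. Samples from $\rho_0$ therefore satisfy \eqref{recursion}. In particular, with $Q(\pi):=\sum_a\pi(\{a\})^2$,
\begin{equation}\label{homo}
EQ(\rho_0)=\frac{|\Lambda|}{|\Lambda|+2\mu}.
\end{equation}

We shall need the law of $W:=\rho_0(\{\xi_1(0)\})$, the size of the family of a sampled individual, up to constants. Define
\begin{equation}\label{Gamma}
\phi(p):=\int_{[0,1]}\frac{\Lambda(dx)}{x+p},\qquad \Gamma(p):=\frac{\mu}{\mu+\phi(p)},\qquad p\ge0.
\end{equation}
Condition \eqref{dust} reads $\phi(0)<\infty$. We regard $\Gamma$ as a distribution function on $[0,\infty)$, with an atom of size $\Gamma(0)$ at $0$. Unless otherwise stated, $\asymp$ denotes bounds in both directions with constants that depend only on $|\Lambda|/\mu$.

The proof of the next lemma estimates the mean number of families in a sample. The asymptotics of this number were found by Berestycki, Berestycki and Limic \cite{BBL} for coalescents that come down from infinity, and by Freund and Möhle \cite{FM} under \eqref{dust}. The function $g$ below is a variant of the normalization in \cite{BBL}.

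\begin{lemma}\label{typical}
Let $h\ge0$ be continuous on $[0,\infty)$, with $p\mapsto ph(p)$ concave and non-decreasing. Then $Eh(W)\asymp\int h\,d\Gamma$. If $\phi(0)=\infty$, then $\rho_0$ is almost surely purely atomic.
\end{lemma}
\begin{proof}
Such an $h$ is a non-negative constant plus a mixture of the functions $h_z(p):=\min(1,z/p)$, $z>0$. It is thus enough to treat $h_z$. For $z\ge1$ both sides lie between $\mu/(\mu+|\Lambda|)$ and $1$. Let $z<1$, $n:=\lceil1/z\rceil$ and $g(v):=\int_0^v\Gamma(1/u)\,du$, and let $F_n$ be the number of families in a sample of size $n$. Then
$$
\int h_z\,d\Gamma=zg(1/z)\asymp\frac{g(n)}n,\qquad EF_n=E\sum_{k=0}^{n-1}(1-W)^k\asymp nEh_z(W).
$$
It remains to show that $EF_n\asymp g(n)$.

Let $N_t$ be the number of lines of the sample that remain after time $t$. Each family corresponds to one line that ends, so $EF_n=\mu E\int_0^\infty N_t\,dt$. In state $k\ge1$ the chain $N$ decreases with mean speed
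$$
\mu k+\int\frac{kx-1+(1-x)^k}{x^2}\Lambda(dx)\asymp k\big(\mu+\phi(1/k)\big)=\frac{\mu k}{g'(k)}.
$$
Here we used $kx-1+(1-x)^k=x\sum_{j<k}(1-(1-x)^j)\asymp kx\min(1,kx)$ for $k\ge2$, and $\phi(1)\le|\Lambda|$ for $k=1$.

The function $g$ is concave, $g'\le1$ and $g'(k/2)\le2g'(k)$. So $g(k)-g(k-j)$ lies between $jg'(k)$ and $k$, and it is at most $2jg'(k)$ if $j\le k/2$. A merger with $j>k/2$ joins at least a quarter of all pairs, and each pair is joined at rate $|\Lambda|$. Jumps with $j>k/2$ thus have total rate at most $4|\Lambda|+\mu$. It follows that $g(N)$ decreases with mean speed $\asymp\mu k$ in state $k$, and Dynkin's formula gives $g(n)\asymp EF_n$.

Finally, letting $z\to0$ gives $P(W=0)\asymp\Gamma(0)$, which proves the last claim.
\end{proof}

\section{Regenerative compositions of litters}\label{regen}

We consider two ways to discard litters. The \emph{rank cut-off} $K\in\N$ keeps the litters with $L_i\le K$. The \emph{size cut-off} $\varepsilon\in(0,1]$ keeps those with $X_i>\varepsilon$, and for it we set $K:=0$. In both cases the genotypes $R_i$ are those of the full system. The discarded part of $\Lambda$ is
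$$
\Lambda_*(dx):=(1-x)^K\Lambda(dx)\quad\text{or}\quad\Lambda_*(dx):=\one(x\le\varepsilon)\Lambda(dx),
$$
respectively. Put $\nu_*(dx):=x^{-2}\Lambda_*(dx)$ on $(0,1]$, and
$$
\mu_K:=\mu+K\kappa,\qquad m:=\mu_K+\int_{(0,1]}\frac{(\Lambda-\Lambda_*)(dx)}{x},\qquad \phi_*(y):=\int_{[0,1]}\frac{\Lambda_*(dx)}{x+y}.
$$
Since $1-(1-x)^K\le Kx$, the constant $m$ is always finite. For $s\le t$, let
$$
G(s,t):=e^{-\mu_K(t-s)}\prod_{i\text{ kept}:\,s<\tau_i\le t}(1-X_i),\qquad\text{so that}\qquad EG(s,t)=e^{-m(t-s)}.
$$
Our version of \eqref{old} is
\begin{equation}\label{new}
\sigma_t:=\sum_{i\text{ kept}:\,\tau_i\le t}X_iG(\tau_i,t)\,\delta_{R_i}+\int_{-\infty}^tG(s,t)\Big(\mu\lambda+\kappa\sum_{k\le K}\delta_{\xi_k(s)}\Big)ds .
\end{equation}
It is a probability measure, because $G(\cdot,t)$ is a distribution function with atoms $X_iG(\tau_i,t)$ and density $\mu_KG(\cdot,t)$. When $K\kappa=0$ it is exactly \eqref{old} for the kept litters. We write $\sigma^{[K]}$ or $\sigma^{(\varepsilon)}$ to indicate the cut-off.

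The right-continuous version of $u\mapsto1-G(-u,0)$ is a multiplicative subordinator with characteristics $(\mu_K,\,x^{-2}(\Lambda-\Lambda_*)(dx))$. As in \cite[Theorem 1]{Lageras}, the weights in \eqref{new}, ordered by age, therefore give a regenerative composition structure in the sense of Gnedin and Pitman \cite{GP}.

To compare $\sigma$ with $\rho$, let $\cF^K_t$ be generated by $(\rho_u)_{u\le t}$ and the data in $\cH_K$ up to time $t$, with the usual augmentation. In this filtration the lowest $K$ levels act as sources of immigration, and the remaining reproduction is weighted by $(1-x)^K$. This way of viewing the lowest levels appears in Hénard \cite{Henard}.

\begin{lemma}\label{mart}
Fix a cut-off and a time $s$. Let $A$ be an interval, a finite set determined by $\rho_s$, or the complement of such a set. Put $Y_t:=\rho_t(A)$ for $t\ge s$. In the filtration $\cF^0$, the processes $Y$ and $Y^2$ have the drifts
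\begin{equation}\label{drifts}
\mu(\lambda(A)-Y)\qquad\text{and}\qquad2\mu Y(\lambda(A)-Y)+|\Lambda|Y(1-Y).
\end{equation}
Furthermore,
\begin{equation}\label{decomp}
\begin{split}
Y_t=Y_s&+\int_s^t\Big(\mu(\lambda(A)-Y_u)+\kappa\sum_{k\le K}\big(\one_A(\xi_k(u))-Y_u\big)\Big)du\\
&+\sum_{i\text{ kept}:\,s<\tau_i\le t}X_i\big(\one_A(R_i)-Y_{\tau_i-}\big)+M_t ,
\end{split}
\end{equation}
where $M$ is an $\cF^K$-martingale whose continuous part has quadratic variation $\kappa\int Y(1-Y)du$. It jumps only at discarded litters: by $x(1-Y_-)$ at rate $Y_-\nu_*(dx)$, and by $-xY_-$ at rate $(1-Y_-)\nu_*(dx)$.
\end{lemma}
\begin{proof}
Level $K+1$ copies level $k\le K$ at rate $b_k:=\int(1-x)^{k-1}\Lambda(dx)$, and it mutates at rate $\mu$. This gives the drift of $\one_A(\xi_{K+1})$ in the filtration of all events. We project onto $\cF^K$ with Proposition \ref{lookdown}(a), and find that $Y$ has the drift
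$$
\mu(\lambda(A)-Y)+\sum_{k\le K}b_k(\one_A(\xi_k)-Y).
$$
For $K=0$ this is the first drift in \eqref{drifts}. The second follows in the same way from $\one_A(\xi_1)\one_A(\xi_2)$.

By Proposition \ref{lookdown}(b), the points $(\tau_i,X_i,R_i)$ with $L_i>K$ have the $\cF^K$-compensator $dt\,(1-x)^K\nu(dx)\rho_{t-}(da)$. For a size cut-off, the sum over litters in \eqref{decomp} is therefore a martingale. For a rank cut-off, that sum has the drift $\sum_{k\le K}(b_k-\kappa)(\one_A(\xi_k)-Y)$. In both cases $M$ is a martingale, and \eqref{jump} gives its jumps.

By \eqref{drifts}, the martingale part of $Y$ in $\cF^0$ has predictable variation $|\Lambda|\int Y(1-Y)du$. The jumps account for $(|\Lambda|-\kappa)\int Y(1-Y)du$. The remainder is the continuous part of the quadratic variation of $Y$, which does not depend on the filtration.
\end{proof}

By \eqref{new}, $\sigma_t(A)$ satisfies \eqref{decomp} without the term $M$. The error $D_t:=\rho_t-\sigma_t$ thus solves the linear equation
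\begin{equation}\label{linear}
D_t(A)=D_s(A)-\mu_K\int_s^tD_u(A)\,du-\sum_{i\text{ kept}:\,s<\tau_i\le t}X_iD_{\tau_i-}(A)+M_t .
\end{equation}

\section{Mutations in the population}\label{population}

We first recall how parents are chosen in \cite{Lageras}. Each litter $i$ has an independent uniform variable $U_i$. Go backwards from $\tau_i$ and accumulate hazard, $\mu$ per unit time and $-\log(1-X_j)$ at each earlier litter $j$, until the total exceeds $-\log(1-U_i)$. If this happens at a litter $j$, then $i$ inherits the genotype of $j$. Otherwise $i$ is a \emph{root} and founds a new family. We call this the \emph{age rule}. We give the roots independent uniform labels, where \cite{Lageras} uses the $U_i$. This does not change the family sizes.

To pass from $\|\cdot\|_I$ to total variation we need the following lemma.

\begin{lemma}\label{tight}
Let $\phi(0)=\infty$. For $\delta=2^{-n}$ and $s\in\delta\mathbb Z$, let $B_{s,\delta}$ be a finite set of atoms of $\rho_s$, determined by $\rho_s$, with $\rho_s(B_{s,\delta}^c)\le\delta$. Almost surely, for all $T,\eta>0$ and all sufficiently small $\delta=2^{-n}$,
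$$
\rho_t(B_{s,\delta}^c)\le\eta\qquad\text{whenever }s\in\delta\mathbb Z,\ |s|\le T,\ s\le t\le s+2\delta.
$$
In particular, one finite set carries mass at least $1-\eta$ throughout any given bounded time interval.
\end{lemma}
\begin{proof}
The sets exist by Lemma \ref{typical}. By \eqref{drifts}, $Y_t:=\rho_t(B_{s,\delta}^c)$ is a submartingale. On $[s,s+2\delta]$ it satisfies $EY_t\le(1+2\mu)\delta$, and hence $EY_t^2\le C\delta^2$. By Doob's inequality it exceeds $\eta$ on this interval with probability at most $C\delta^2/\eta^2$. There are $O(1/\delta)$ values of $s$, so the Borel--Cantelli lemma applies.
\end{proof}

\begin{theorem}\label{main}
Let $\Lambda$ be any finite measure on $[0,1]$, and let $\mu>0$.
\begin{enumerate}
\item[(i)] Almost surely, for every $T$,
$$
\sup_{|t|\le T}\big\|\sigma^{[K]}_t-\rho_t\big\|\to0\qquad\text{as }K\to\infty.
$$
The limit is stationary, and the partition of a sample from it into families has the law \eqref{recursion}.
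\item[(ii)] The same convergence holds for $\sigma^{(\varepsilon)}$ as $\varepsilon\downarrow0$ if and only if $\kappa=0$ or $\int x\,\nu(dx)=\infty$.
\item[(iii)] If $\phi(0)<\infty$, then $\rho$ is given by \eqref{old}. If also $\Lambda(\{1\})=0$, then $(\cE,\rho)$ has the same law as under the age rule.
\end{enumerate}
\end{theorem}
\begin{proof}
Stationarity and \eqref{recursion} were shown above. We prove the rest in four steps.

\emph{Step 1: a conditional expectation.} Condition on $\cH_K$ and follow the line from level $j>K$ at time $t$. While the line is above $K$, each kept litter $i$ catches it with probability $X_i$, a pair event takes it to each level $k\le K$ at rate $\kappa$, and it ends at rate $\mu$. These hazards do not depend on its level, and all other moves leave it above $K$. It is therefore still above $K$ at time $s$ with probability $G(s,t)$, and the conditional law of $\xi_j(t)$ is \eqref{new}. Averaging over $j$ gives
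\begin{equation}\label{condexp}
\sigma^{[K]}_t=E[\rho_t\mid\cH_K].
\end{equation}
For $K\ge l$ the process $Z^l$ is $\cH_K$-measurable. Hence $\|\sigma^{[K]}_t-Z^l_t\|_I\le E[\eta_l\mid\cH_K]$ for rational $t\in[-T,T)$, and by right-continuity for all such $t$. The $\cH_K$ increase and generate all events, so the right side tends to $\eta_l$ almost surely. Letting $l\to\infty$, we see that $\sigma^{[K]}\to\rho$ in $\|\cdot\|_I$, almost surely and locally uniformly. If $\phi(0)=\infty$, then (i) follows from Lemma \ref{tight} and \eqref{scheffe}.

\emph{Step 2: the case $\phi(0)<\infty$.} Now $\kappa=0$. Let $\bar\sigma$ be given by \eqref{old} with all litters. A cut-off can only increase the weights of the kept litters and of $\lambda$. So for either cut-off,
$$
\sup_{|t|\le T}\|\sigma_t-\bar\sigma_t\|\le2\sum_{i\text{ discarded}:\,\tau_i\le T}X_ie^{\mu(\tau_i+T)}.
$$
The corresponding sum over all litters has finite mean, so this bound tends to $0$ as the cut-off is lifted. Step 1 then shows that $\rho=\bar\sigma$. This proves (i) and (ii) in this case, and the first claim of (iii).

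For the second claim, condition on $\cE$ and follow the lines of the parents of finitely many litters. Under both rules, distinct lines are caught by an earlier litter $j$ independently with probability $X_j$. The caught lines merge and continue as the line of the parent of $j$, and each line ends at rate $\mu$ with a fresh label. For the age rule this follows from the lack of memory of the exponential variables $-\log(1-U_i)$. So $(R_i)$ has the same conditional law under both rules, and \eqref{old} is a function of $\cE$ and $(R_i)$.

\emph{Step 3: the size cut-off when $\int x\,\nu(dx)=\infty$.} Fix $\delta$ and $s$ as in Lemma \ref{tight}, and $a\in B_{s,\delta}$. Let $M^{(\varepsilon)}$ be the martingale in \eqref{decomp} for $A=\{a\}$, on the interval $[s,s+2\delta]$. We claim that it converges uniformly as $\varepsilon\downarrow0$, almost surely.

Number the litters born in this interval by decreasing size, and set
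$$
S_n(t):=\sum_{i\le n:\,\tau_i\le t}X_i\big(\one(R_i=a)-\rho_{\tau_i-}(\{a\})\big),\qquad V_n:=\sum_{i\le n}X_i^2 .
$$
Then $V_\infty<\infty$ almost surely, and $M^{(\varepsilon)}=M^{(1)}-S_n$, where $n$ is the number of these litters that are larger than $\varepsilon$. Given $\cE$, the terms of $S_n-S_{n'}$ taken in order of birth are martingale differences bounded by the $X_i$, by Proposition \ref{lookdown}(b). The inequalities of Burkholder and Doob give
$$
E\big[\|S_n-S_{n'}\|_\infty^4\mid\cE\big]\le C(V_n-V_{n'})^2 .
$$
Extend the map $V_n\mapsto S_n$ to $[0,V_\infty)$ by linear interpolation. The bound persists with another constant, so by Kolmogorov's criterion the extension is almost surely uniformly continuous for $\|\cdot\|_\infty$. Thus $(S_n)$ is a Cauchy sequence, which proves the claim. The limit of $M^{(\varepsilon)}$ is continuous in time, since the jumps of $M^{(\varepsilon)}$ are at most $\varepsilon$.

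Write $M=M^{(\varepsilon)}$. It does not jump at kept litters, so solving \eqref{linear} and integrating by parts gives
$$
D_t(\{a\})=G(s,t)\big(D_s(\{a\})+M_t\big)+\int_{(s,t]}(M_t-M_u)\,G(du,t).
$$
For $s+\delta\le t\le s+2\delta$ and $0<w<\delta$, it follows that
$$
|D_t(\{a\})|\le G(t-w,t)\big(1+2\|M\|_\infty\big)+\sup_{|u-u'|\le w}|M_u-M_{u'}|.
$$
The litter sizes have an infinite sum over every time interval. Hence $G(t-w,t)\to0$ as $\varepsilon\downarrow0$, uniformly in these $t$. Letting $\varepsilon\downarrow0$ and then $w\downarrow0$, we find that $D_t(\{a\})\to0$ uniformly on $[s+\delta,s+2\delta]$. Almost surely this holds for all the countably many choices of $\delta$, $s$ and $a$. Lemma \ref{tight} and the first inequality in \eqref{scheffe} now give $\limsup_{\varepsilon\downarrow0}\sup_{|t|\le T}\|D_t\|\le2\eta$ for every $\eta>0$.

\emph{Step 4: the case $\kappa>0$ and $\int x\,\nu(dx)<\infty$.} For every $\varepsilon$, the coefficient of $\lambda$ in $\sigma_0^{(\varepsilon)}$ is at least
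$$
\mu\int_{-\infty}^0e^{\mu s}\prod_{i:\,s<\tau_i\le0}(1-X_i)\,ds>0.
$$
But $\rho_0$ is purely atomic by Lemma \ref{typical}, so there is no convergence to $\rho_0$.
\end{proof}

We next determine how fast the convergence is. No regularity of $\Lambda$ is needed.

\begin{theorem}\label{error}
For every finite $\Lambda$, every $\mu>0$ and every rank or size cut-off,
$$
E\|\sigma_0-\rho_0\|\asymp r:=\int_{[0,\infty)}h\,d\Gamma,\qquad h(p):=\min\Big\{1,\ \inf_{u>0}\Big(u+\frac{\phi_*(up)}m\Big)\Big\},
$$
with constants that depend only on $|\Lambda|/\mu$. For the rank cut-off $K$, no $\cH_K$-measurable random measure approximates $\rho_0$ with less than half the mean error of $\sigma_0$.
\end{theorem}
\begin{proof}
The last claim follows from \eqref{condexp}. Indeed, if $\pi$ is $\cH_K$-measurable, then $E\|\sigma_0-\pi\|\le E\|\rho_0-\pi\|$ by Jensen's inequality, and the triangle inequality finishes the argument.

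For the main claim, put
$$
H(p):=ph(p)=\min\Big\{p,\ \inf_{y>0}\big(y+p\phi_*(y)/m\big)\Big\}.
$$
This function is concave and non-decreasing. Since $\min(1,\phi_*(p)/m)\le h(p)\le\min(1,\phi_*(0)/m)$, the function $h$ is continuous also at $0$. Lemma \ref{typical} thus gives $Eh(W)\asymp r$. Below, $c$ and $C$ are positive absolute constants.

\emph{Step 1: a short time interval.} Let $\delta:=1/(8m)$. For $t\ge0$ put $D'_t:=D_t-G(0,t)D_0$ and $\sigma'_t:=\rho_t-D'_t$. Then $D'$ solves \eqref{linear} with $D'_0=0$, and $\sigma'_t$ is a probability measure with $\sigma'_t\ge G(0,t)\rho_0$. The process $D$ is stationary, and $G(0,\delta)$ is independent of $D_0$ and has mean $e^{-1/8}$. The triangle inequality gives
\begin{equation}\label{short}
(1-e^{-1/8})E\|D_0\|\le E\|D'_\delta\|\le2E\|D_0\|.
\end{equation}

\emph{Step 2: one set of genotypes.} Fix an interval $A$ and condition on $\rho_0$ throughout this step. With $p:=\rho_0(A)$, $\underline p:=\min(p,1-p)$ and $\overline p:=p+\mu\delta\lambda(A)$, we show that
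\begin{equation}\label{oneset}
cH(\underline p)\le E|D'_\delta(A)|\le CH(\overline p).
\end{equation}
By \eqref{linear} and the definition of $m$, the process $N_t:=e^{mt}D'_t(A)$ is a bounded $\cF^K$-martingale on $[0,\delta]$.

For $y>0$ let $f(z):=\sqrt{y^2+z^2}-y$ and $b(w):=w^2/(y+|w|)$. We have $0\le f(z)\le|z|\le f(z)+y$, $|f'|\le1$ and $0<f''\le1/y$. Also $f''\ge c/y$ on $[-2y,2y]$. Hence
$$
c\,b(w)\one(|z|\le y)\le f(z+w)-f(z)-wf'(z)\le C\,b(w).
$$
For $0\le\theta\le1$ we have $\theta^2b(x)\le b(\theta x)\le\theta b(x)$, so
$$
Y(1-Y)b(x)\le Yb(x(1-Y))+(1-Y)b(xY)\le2Y(1-Y)b(x).
$$
Finally, $\kappa/y+\int b\,d\nu_*=\phi_*(y)$. Consider now Itô's formula for $f(D'(A))$ or for $f(N)$ on $[0,\delta]$, where $1\le e^{mt}\le2$. By Lemma \ref{mart} and these estimates, the second-order terms due to $M$ contribute a non-negative drift of at most $CY(1-Y)\phi_*(y)$. While the argument of $f$ lies in $[-y,y]$, this drift is at least $cY(1-Y)\phi_*(y)$.

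For the upper bound we use $f(D'(A))$. The other terms in \eqref{linear} move $D'(A)$ towards $0$ and so decrease $f$. By \eqref{drifts}, $EY_t\le\overline p$ for $t\le\delta$. Thus, for every $y>0$,
$$
E|D'_\delta(A)|\le y+C\delta\,\overline p\,\phi_*(y).
$$
Moreover $E\sigma'_\delta(A)=EY_\delta$, because $EN_\delta=0$. So $E|D'_\delta(A)|\le2\overline p$ as well, and the upper bound in \eqref{oneset} follows.

For the lower bound we may assume $H(\underline p)>0$. Take $y:=H(\underline p)/4$. By the definition of $H$, we have $y\le\underline p/4$ and $\underline p\,\phi_*(y)\ge3my$. Let
$$
S:=\delta\wedge\inf\{t\ge0:|N_t|\ge y\text{ or }G(0,t)<1/2\}.
$$
For $t<S$, the inequality $\sigma'_t\ge\rho_0/2$ gives $Y_t\ge p/4$ and $1-Y_t\ge(1-p)/4$. Thus $Y_t(1-Y_t)\ge\underline p/32$. Since $N$ is a martingale and $f$ is convex, the second-order terms due to the kept litters are non-negative. Therefore
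$$
E|N_S|\ge Ef(N_S)\ge c\,\underline p\,\phi_*(y)\,ES\ge c\,my\,ES .
$$
By Markov's inequality, $P(G(0,\delta)<1/2)\le2m\delta=1/4$. So either $P(|N_S|\ge y)\ge1/4$ or $P(S=\delta)\ge1/2$, and in both cases $E|N_S|\ge cy$. Since $E|N_\delta|\ge E|N_S|$, this proves \eqref{oneset}.

\emph{Step 3: summation.} Let $A$ run through the partition of $[0,1]$ into $2^n$ dyadic intervals, and put $p_A:=\rho_0(A)$. As $n\to\infty$, the sum $\sum_A|D'_\delta(A)|$ increases to $\|D'_\delta\|$. Also $E\sum_AH(p_A)\to Eh(W)$, by bounded convergence. Concavity gives $H(p+v)\le H(p)+h(0)v$, so \eqref{oneset} yields
\begin{equation}\label{upper}
E\|D'_\delta\|\le C\big(Eh(W)+\mu h(0)/m\big).
\end{equation}
For the other direction, let $\Sigma_n:=\sum_AH(\min(p_A,1-p_A))$. At most one $p_A$ exceeds $1/2$, so $\sum_AH(p_A)\le\Sigma_n+H(1)$. By concavity, $\Sigma_n\ge H(1)\sum_Ap_A(1-p_A)$. By \eqref{homo}, the mean of the last sum tends to $2\mu/(|\Lambda|+2\mu)$. Hence
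$$
Eh(W)\le\Big(2+\frac{|\Lambda|}{2\mu}\Big)\limsup_nE\Sigma_n\le C\Big(2+\frac{|\Lambda|}{2\mu}\Big)E\|D'_\delta\|.
$$

\emph{Step 4: the last term in \eqref{upper}.} It remains to prove that
\begin{equation}\label{last}
r\ge\mu h(0)/(2m).
\end{equation}
Note that $\mu+\phi(p)\le m+\phi_*(p)$. If $\phi_*(0)\le m$, then $r\ge h(0)\Gamma(0)\ge\mu h(0)/(2m)$. Otherwise choose $p_0>0$ with $\phi_*(p_0)=m$. Then $h=1$ on $[0,p_0]$, and $r\ge\Gamma(p_0)\ge\mu/(2m)$. Together with \eqref{short} and Step 3, this proves the theorem.
\end{proof}

\begin{corollary}\label{beta}
Let $0<\alpha<2$ and suppose that $\Lambda([0,x])\asymp x^{2-\alpha}$ as $x\downarrow0$. Here the constants may depend on $\Lambda$ and $\mu$. For the size cut-off $\varepsilon$, and for the rank cut-off $K=1/\varepsilon$, as $\varepsilon\downarrow0$,
$$
E\|\sigma_0-\rho_0\|\asymp
\begin{cases}
\varepsilon^{1-\alpha},&0<\alpha<1,\\
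1/\log(1/\varepsilon),&\alpha=1,\\
\varepsilon^{\alpha-1},&1<\alpha<3/2,\\
\varepsilon^{1/2}\log(1/\varepsilon),&\alpha=3/2,\\
\varepsilon^{1/2},&3/2<\alpha<2.
\end{cases}
$$
If instead $\kappa>0$, the rank cut-off has mean error of order $K^{-1/2}$.
\end{corollary}
\begin{proof}
Both $\phi(\varepsilon)$ and $m$ are of order $1$, $\log(1/\varepsilon)$ or $\varepsilon^{1-\alpha}$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. If $\alpha<1$, then $\Gamma(0)>0$ and $h\le h(0)\asymp\varepsilon^{1-\alpha}$, so $r\asymp\varepsilon^{1-\alpha}$.

For $\alpha\ge1$ we use $c\min(y,\varepsilon)^{2-\alpha}/y\le\phi_*(y)\le C\varepsilon^{2-\alpha}/y$. This gives $h(p)\le C\min(1,\sqrt{\varepsilon/p})$, with a matching lower bound if $\alpha>1$. Now
$$
\int\min\big(1,\sqrt{\varepsilon/p}\big)\,\Gamma(dp)=\frac{\sqrt\varepsilon}2\int_\varepsilon^\infty\Gamma(p)p^{-3/2}dp .
$$
Near $0$, $\Gamma(p)\asymp p^{\alpha-1}$ if $\alpha>1$, and $\Gamma(p)\asymp1/\log(1/p)$ if $\alpha=1$. This gives all the stated bounds except the lower one for $\alpha=1$, which is \eqref{last}. If $\kappa>0$, the same computation applies to the rank cut-off with $\alpha=2$.
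\end{proof}

\section{Convergence of populations}\label{convergence}

In \eqref{new} the genotypes come from the full system. We now let the measure $\Lambda$ itself vary, so that each approximating population chooses its own parents. The next theorem is the convergence result asked for in \cite[Remark 2]{Lageras}. Its first part is a routine consequence of the lookdown construction. An analogous finite-dimensional statement for populations with immigration is due to Foucart \cite{Foucart}.

\begin{theorem}\label{conv}
Let $\Lambda_n\to\Lambda$ weakly, and let $\rho^{(n)}$ and $\phi_n$ be associated with $\Lambda_n$ and $\mu$.
\begin{enumerate}
\item[(i)] The processes can be coupled so that $\sup_{|t|\le T}\|\rho^{(n)}_t-\rho_t\|_I\to0$ in probability for every $T$.
\item[(ii)] This can be done with $\|\cdot\|$ in place of $\|\cdot\|_I$ if and only if $\phi_n(0)\to\phi(0)$ in $[0,\infty]$. The condition always holds when $\phi(0)=\infty$.
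\item[(iii)] For every $\Lambda$, the truncated populations $\rho^\varepsilon$ of Section \ref{levels} satisfy, almost surely and for every $T$, $\sup_{|t|\le T}\|\rho^\varepsilon_t-\rho_t\|\to0$ as $\varepsilon\downarrow0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The events with trace $J$ on $[l]$, $|J|\ge2$, occur at rate $\lambda_{l,|J|}$, which is continuous in $\Lambda$. On a bounded time interval, the law of these traces thus converges in total variation. By the block argument in Proposition \ref{lookdown}, the path $(\xi_k(t))_{k\le l,|t|\le T}$ is determined by a sufficiently long bounded interval, except on an event whose probability is arbitrarily small uniformly in $\Lambda$. So the law of this path also converges in total variation. Let $l_n,T_n\to\infty$ slowly, and couple each system with the limiting one so that these paths agree with probability tending to $1$. The uniform bound on $E\eta_{l_n}$ gives (i).

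(ii) If $\phi(0)=\infty$, then $\phi_n(0)\to\infty$ by lower semicontinuity. Lemma \ref{tight} and \eqref{scheffe} then turn (i) into convergence in total variation.

Let $\phi(0)<\infty$. For any $\Lambda$, the non-atomic part of $\rho_0$ has mean mass $\mu/(\mu+\phi(0))$, by Lemma \ref{typical} and Theorem \ref{main}(iii). The condition is therefore necessary. Assume that it holds, so that $\rho^{(n)}$ is given by \eqref{old} for large $n$. Fix $T'>T$ and $k$. Let $N$ be the number of litters with $|\tau_i|\le T'$ and $L_i\le k$, so that $EN\le2T'k\phi(0)$. During $[-T,T]$ the other litters have total weight at most
$$
\zeta:=e^{-\mu(T'-T)}+\sum_{i:\,|\tau_i|\le T',\,L_i>k}X_i .
$$
Define $N_n$ and $\zeta_n$ in the same way for $\Lambda_n$. The non-atomic parts of both populations are multiples of $\lambda$, so
\begin{equation}\label{dustbound}
\|\rho^{(n)}_t-\rho_t\|\le2(N_n+N)\|\rho^{(n)}_t-\rho_t\|_I+2\zeta_n+2\zeta,\qquad|t|\le T.
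\end{equation}
The $N_n$ are bounded in mean. Further,
$$
E\zeta_n=e^{-\mu(T'-T)}+2T'\Big(\phi_n(0)-\int\frac{1-(1-x)^k}x\Lambda_n(dx)\Big)\to E\zeta .
$$
We can make $E\zeta$ arbitrarily small by choosing first $T'$ and then $k$. This proves (ii).

(iii) Only finitely many litters influence the first $l$ labels during $[-T,T]$. Hence $Z^{l,\varepsilon}=Z^l$ on this interval for all small $\varepsilon$, and then $\|\rho^\varepsilon_t-\rho_t\|_I\le2\eta_l$. So the convergence holds for $\|\cdot\|_I$. If $\phi(0)=\infty$, we again apply Lemma \ref{tight} and \eqref{scheffe}. If $\phi(0)<\infty$, then \eqref{dustbound} holds for $\rho^\varepsilon$ and all rational $\varepsilon$, with $N$ and $\zeta$ in place of $N_n$ and $\zeta_n$. This gives convergence along the rationals. It extends to all $\varepsilon$, since $\rho^\varepsilon$ is right-continuous in $\varepsilon$ and $\|\cdot\|$ is lower semicontinuous with respect to $\|\cdot\|_I$.
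\end{proof}

Suppose now that $\Lambda(\{0\})=\Lambda(\{1\})=0$. Let $\hat\rho^\varepsilon$ be the population that the age rule builds from the points $(\tau_i,X_i,U_i)$ with $X_i>\varepsilon$. For each $\varepsilon$ it has the same law as $\rho^\varepsilon$, but the dependence on $\varepsilon$ is very different.

\begin{theorem}\label{negative}
The ranked family sizes of $\hat\rho_0^\varepsilon$ converge in probability in $\ell^1$ as $\varepsilon\downarrow0$ if and only if \eqref{dust} holds. If \eqref{dust} fails, then $Q(\hat\rho^\varepsilon_0)$ does not converge in probability along any sequence $\varepsilon_n\downarrow0$.
\end{theorem}
\begin{proof}
Assume \eqref{dust} and condition on $\cE$. The values of $U_i$ that make $j$ the parent of $i$ form an interval whose endpoints converge as $\varepsilon\downarrow0$. Its length is at most $X_je^{-\mu(\tau_i-\tau_j)}$, which is summable over the earlier litters $j$. So with probability tending to $1$, litter $i$ has the same parent as without truncation, or is a root in both cases. Each litter has a finite chain of ancestors \cite[Lemma 2]{Lageras}, so its root also agrees with probability tending to $1$. The weights of the litters converge in $\ell^1$ by the same domination. This proves the convergence.

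Now let $\phi(0)=\infty$ and $Q_\varepsilon:=Q(\hat\rho^\varepsilon_0)$. Fix $T$ and put $\mathcal I:=\{i:|\tau_i|\le T,\,X_i>1/T\}$. We first show that
\begin{equation}\label{forget}
E[Q_\varepsilon\mid\cE,(U_i)_{i\in\mathcal I}]-E[Q_\varepsilon\mid\cE]\to0\qquad\text{in probability}.
\end{equation}
For $i\in\mathcal I$, let $[\tau_i-w_i,\tau_i)$ be the stretch of time over which the hazard $-\log(1-U_i)$ is used up. Let $v_i$ be the sum of $X_j^2$ over the litters born in this stretch. The hazard of every interval diverges as $\varepsilon\downarrow0$, so $w_i\to0$ and $v_i\to0$. The mean number of roots in $\mathcal I$ is $E|\mathcal I|\,\mu/m\to0$. We may therefore assume that $\mathcal I$ contains no root and that no member of $\mathcal I$ is born in any of these stretches.

Each term in \eqref{forget} is the probability that two lines meet before either of them ends. In the second term, the lines are caught independently with probabilities $X_j$ and end at rate $\mu$. The first term differs in one respect: a line caught by $i\in\mathcal I$ ignores the following stretch and is caught by the litter $j$ at its far end. Use the same coin tosses and mutations for both. The outcomes can differ only if the lines of the second system meet or end during a stretch, or if the other line is caught by that litter $j$. This has probability at most $\sum_{i\in\mathcal I}(v_i+2\mu w_i+\sqrt{v_i})$, which proves \eqref{forget}.

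Suppose that $Q_{\varepsilon_n}\to Q_\infty$ in probability. Passing to the limit in \eqref{forget} and then letting $T\to\infty$, we find that $Q_\infty$ is $\cE$-measurable. By Theorems \ref{main}(iii) and \ref{conv}(iii), $(\cE,Q_\infty)$ has the same law as $(\cE,Q(\rho_0))$. So $Q(\rho_0)$ is $\cE$-measurable. By stationarity and right-continuity, so is the whole path $Q(\rho_t)$. Now \eqref{jump} gives
$$
Q(\rho_{\tau_i})=(1-X_i)^2Q(\rho_{\tau_i-})+X_i^2+2X_i(1-X_i)\rho_{\tau_i-}(\{R_i\}),
$$
so $\rho_{\tau_i-}(\{R_i\})$ is $\cE$-measurable. But $R_i$ has law $\rho_{\tau_i-}$ given $\cE$ and $\rho_{\tau_i-}$, and this measure is purely atomic by Lemma \ref{tight}. All its atoms must therefore have the same size.

The birth times are dense, so by right-continuity the atoms of $\rho_t$ have equal sizes for every $t$. The jump \eqref{jump} destroys this property if there are two or more atoms. Hence each $\rho_{\tau_i-}$ is a point mass, and $Q(\rho_0)=1$ almost surely. This contradicts \eqref{homo}.
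\end{proof}

\begin{remark}
Theorem \ref{error} concerns the sum $\sigma^{(\varepsilon)}$, and not the truncated population $\rho^\varepsilon$. By \eqref{homo}, every coupling satisfies $E\|\rho^\varepsilon_0-\rho_0\|\ge c\,\Lambda((0,\varepsilon])$, with $c>0$ depending on $|\Lambda|$ and $\mu$. In the setting of Corollary \ref{beta} this bound has order $\varepsilon^{2-\alpha}$, so for $\alpha>3/2$ the sum is strictly the better approximation. We have not determined the best possible rate for $\rho^\varepsilon$.
\end{remark}

\end{document}
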